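# Nearly Tight Bounds for Distributed Connectivity Sketching with Tiny Error

Claude

*Autonomous unpublished manuscript*

## Abstract

In distributed graph sketching, each vertex of an $n$-vertex graph sends one message about its neighborhood to a referee. Robinson and Tan proved that connectivity and spanning tree construction with error $\delta$ require messages of $\Omega(\min\{n,\log\frac1\delta\}^{1/3})$ bits. We improve both bounds to $\Omega(\min\{n,\log\frac1\delta\}^{1/2})$. In particular, deterministic protocols need $\Omega(\sqrt n)$ bits.

For connectivity, the exponent $1/2$ is optimal: we give a protocol with messages of $O(\sqrt{\log(1/\delta)}\,\log n+\log^3 n)$ bits. This determines the complexity of connectivity up to a factor $O(\log n)$ for all $2^{-n}\le\delta\le 1/4$.

For spanning trees we also prove an $\Omega(\min\{n^{1/3},\log\frac1\delta\})$ bound. So with tiny error, finding a spanning tree can be quadratically harder than finding the connected components, up to logarithmic factors.

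## 1. Introduction

**Model.** The input is a simple graph on $[n]$. Vertex $v$ knows $n$, its ID $v$, its neighborhood $N(v)$ and a public random string. It sends at most $B$ bits to a referee, who sees the messages and the random string. Computation is unrestricted.

A protocol has error $\delta$ if it is wrong with probability at most $\delta$ on every input. A spanning tree protocol need only work on connected graphs, so we regard it as correct on all others. Logarithms are in base 2, and throughout

$$\lambda=\log(1/\delta),\qquad 0\le\delta\le 1/4 .$$

Deterministic protocols have $\lambda=\infty$.

### Previous results

**Upper bounds.** The sketch of Ahn, Guha and McGregor [AGM12] finds a spanning forest with $O(\log^3 n)$ bits and inverse polynomial error. For general $\delta$ it uses $O((\lambda+\log n)\log^2 n)$ bits [NY19]. Holm and Lolck [HL26] compute the connected components deterministically with $n/3+3\log n$ bits.

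**Lower bounds.** Nelson and Yu [NY19] proved an $\Omega(\log^3 n)$ bound for spanning forests, and Yu [Yu21] proved it for connectivity with error $1/4$. For tiny error, the best known bound for both connectivity and spanning trees is

$$\Omega\big(\min\{n,\lambda\}^{1/3}\big),$$

due to Robinson and Tan [RT26a]. Its consequence $\Omega(n^{1/3})$ is also the best known deterministic bound.

For $k$-edge connectivity, [RT26a] gives $\Omega(k^{-1}\min\{n/k,\lambda\}^{1/3})$. The earlier paper [RT26b] gives $\Omega(k)$ for deterministic protocols when $k=O(\sqrt n)$.

### New results

All implied constants are absolute.

**Theorem 1.** Every protocol with error $\delta$ for connectivity, or for spanning tree construction, has
$$B=\Omega\Big(\sqrt{\min\{n,\lambda\}}\Big).$$
The same bound holds for $k$-edge connectivity, for every $1\le k\le n/3$.

**Theorem 2.** For every $\delta>0$, the connected components, and hence connectivity, can be computed with error $\delta$ and
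$$B=O\big(\sqrt{\lambda}\,\log n+\log^3 n\big).$$

**Theorem 3.** Every spanning tree protocol with error $\delta$ has
$$B=\Omega\big(\min\{n^{1/3},\lambda\}\big).$$

These theorems have three consequences.

- Together with [Yu21], they place the complexity of connectivity between $\Omega(\sqrt\lambda+\log^3 n)$ and $O(\sqrt\lambda\log n+\log^3 n)$ for all $\lambda\le n$. At error $2^{-n}$ the bounds are $\Omega(\sqrt n)$ and $O(\sqrt n\log n)$. Previously they were $\Omega(n^{1/3})$ and $O(n)$.
- For $\log n\le\lambda\le n^{1/3}$, the known spanning tree protocol is optimal up to a factor $O(\log^2 n)$.
- At $\lambda=n^{1/3}$, the components can be found with $O(n^{1/6}\log n)$ bits, while a spanning tree needs $\Omega(n^{1/3})$ bits.

We do not close the deterministic gap between $\Omega(\sqrt n)$ and $O(n)$. By Theorem 2, a connectivity lower bound of $\omega(\sqrt n\log n)$ must distinguish deterministic protocols from protocols with error $2^{-n}$.

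### Ideas and credit

As in [NY19, Yu21, RT26a], our hard graphs have many vertices attached to a small set, whose messages cannot describe all of them. In [RT26a], each hidden bit uses $\Theta(B)$ private vertices and costs a factor $2^{-\Theta(B)}$ in probability. We hide a bit using two vertices and a constant factor: a vertex conceals one edge by changing its other neighbors. For connectivity, we then apply the classical cut-and-paste principle.

The upper bound uses the sketch of [AGM12] to produce $\mathrm{poly}(n/\delta)$ candidate components. It checks them with a new test for empty cuts, whose error is exponentially small in the square of its length, up to logarithmic factors. The test relies on the cancellation of internal edges, as in [AGM12]. Parter and Tzalik [PT26] use a related cancellation identity in deterministic connectivity oracles. Lemma 7 adapts the sparse-basis counting of Golovnev, Regev and Weinstein [GRW18].

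## 2. Hiding one edge

In the lower bounds we assume that all messages have exactly $B\ge1$ bits, which costs at most one extra bit. We use input distributions that do not depend on the protocol. By averaging, we can fix the random string so that the resulting deterministic protocol errs with probability at most $\delta$ under the distribution. We write $f_v(N)$ for the message of $v$ on neighborhood $N$.

We use two standard facts.

- If $X_1,\dots,X_m$ are independent, then $\sum_i I(X_i;M)\le H(M)$.
- Pinsker's inequality bounds total variation distance by $\mathrm{TV}(\mu,\nu)\le\sqrt{\mathrm{KL}(\mu\|\nu)/2}$.

Set
$$r=20000B .$$
Let $\{v\},\{w\},P,Z$ be pairwise disjoint vertex sets with $|P|=r$. Fix a permutation $\pi$ of $2^P$, depending only on $(v,w,P,Z)$, that maximizes the number of sets $A\subseteq P$ with

$$f_v(Z\cup A)=f_v(Z\cup\pi(A)\cup\{w\}). \tag{1}$$

A **switch for $(v,w,P,Z)$** is the random pair $(A^0,A^1)=(A,\pi(A))$, where $A\subseteq P$ is uniform. The switch is **good** if (1) holds. Although $\pi$ depends on the protocol, each of $A^0$ and $A^1$ is by itself a uniform subset of $P$.

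**Lemma 4.** Fix $v$, $Z$ and a set $U$ of $r+1$ further vertices. Choose $w\in U$ uniformly and put $P=U\setminus\{w\}$. Then a switch for $(v,w,P,Z)$ is good with probability at least $0.99$.

*Proof.* Let $S\subseteq U$ be uniform and let $M=f_v(Z\cup S)$. For $w\in U$, let $d_w$ be the total variation distance between the laws of $M$ given $w\in S$ and given $w\notin S$. Pairing up sets with equal messages shows that, for this $w$, the switch is good with probability $1-d_w$.

Both conditional laws are at distance $d_w/2$ from the law of $M$. Pinsker's inequality therefore gives $I(\mathbf 1_{w\in S};M)\ge d_w^2/2$. Hence $\sum_w d_w^2\le 2B$, and the average of $d_w$ is at most $\sqrt{2B/(r+1)}\le 0.01$. ∎

## 3. The square-root lower bound

We need one counting lemma.

**Lemma 5.** Let $I$ be a finite set, and let $g$ be a function on $\{0,1\}^I\times 2^I$ taking fewer than $(8/7)^{|I|}$ values. Then there are $\sigma,\tau\in\{0,1\}^I$ and $Y,Y'\subseteq I$ such that
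$$g(\sigma,Y)=g(\sigma,Y'),\qquad g(\tau,Y)=g(\tau,Y'),\qquad \sigma|_Y=\tau|_Y,\qquad \sigma|_{Y'}\ne\tau|_{Y'} .$$

*Proof.* Put $t=|I|$ and count the triples $(\sigma,Y,Y')$ with $g(\sigma,Y)=g(\sigma,Y')$. By Cauchy–Schwarz, applied for each $\sigma$, there are more than $2^t\cdot4^t\cdot(7/8)^t=7^t$ of them.

Suppose the conclusion fails, and fix $(Y,Y')$. Among the $\sigma$ that form such a triple with $(Y,Y')$, the restriction to $Y$ determines the restriction to $Y'\setminus Y$. So the number of triples is at most
$$\sum_{Y,Y'}2^{\,t-|Y'\setminus Y|}=(2+2+2+1)^t=7^t,$$
a contradiction. ∎

### Proof of Theorem 1

Take $k=1$ for connectivity and for spanning trees. Put $m=48rB$. If $2m+4r>n/3$, then $B=\Omega(\sqrt n)$ and we are done. Assume otherwise.

**The graphs.** Assign the IDs in $[n]$ uniformly at random to the following roles:

- vertices $a_i,b_i$ for $i\in[m]$;
- four *hubs* $P_0,P_1,Q_0,Q_1$, each of size $r$;
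- two *anchor sets* $Z_0,Z_1$, each of size $k$;
- padding vertices.

For each $i\in[m]$ and $s\in\{0,1\}$, independently draw

- a switch $(A^0_{i,s},A^1_{i,s})$ for $(a_i,b_i,P_s,Z_s)$, and
- a switch $(C^0_{i,s},C^1_{i,s})$ for $(b_i,a_i,Q_s,Z_s)$.

Let $\omega$ denote the roles together with the switches.

For $\sigma,\tau\in\{0,1\}^m$ and $X,Y\subseteq[m]$ we define a graph $G(\sigma,\tau,X,Y)$ with two *sides*. Side $s$ consists of $Z_s,P_s,Q_s$, the $a_i$ with $\sigma_i=s$, and the $b_i$ with $\tau_i=s$. The padding vertices are on side 0. Writing $x_i=\mathbf 1_{i\in X}$, the edges are as follows.

1. Every vertex of $Z_s$ is adjacent to all other vertices of side $s$. A fixed matching of $k-1$ edges joins $Z_0$ to $Z_1$.
2. Vertex $a_i$ is adjacent to $A^{x_i}_{i,\sigma_i}$, and $b_i$ is adjacent to $C^{x_i}_{i,\tau_i}$.
3. The edge $a_ib_i$ is present exactly when $i\in Y$.

Each side has more than $k$ vertices, $k$ of which are adjacent to all the others. So each side is $k$-vertex-connected, and hence $k$-edge-connected. The number of edges between the sides is $k-1+|\{i\in Y:\sigma_i\ne\tau_i\}|$. Therefore

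$$G(\sigma,\tau,X,Y)\text{ is }k\text{-edge-connected}\iff\sigma|_Y\ne\tau|_Y. \tag{2}$$

**The distribution.** Choose $\sigma,\tau,X,Y$ uniformly and independently of $\omega$. The graph uses at most one set from each switch. So, given the roles and $\sigma,\tau,X,Y$, the sets in item 2 are independent uniform subsets of their hubs. The distribution of the graph thus does not depend on the protocol. We may therefore fix the random string first, and define the switches from the resulting deterministic protocol.

Let $I$ be the set of indices $i$ whose four switches are all good. Given $a_i$, $Z_s$ and the set $P_s\cup\{b_i\}$, the vertex $b_i$ is uniform in that set. So Lemma 4 applies to the switches of $a_i$, and symmetrically to those of $b_i$. Hence $\Pr[i\notin I]\le0.04$. By Markov's inequality, with probability at least $1/2$,
$$|I|\ge m/2=24rB .$$
Fix such an $\omega$. We show that the protocol errs for at least one of the $16^m$ choices of $(\sigma,\tau,X,Y)$.

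**The messages.** The construction has the following properties.

- The messages of anchors and padding vertices do not depend on $X$ or $Y$.
- The messages of $P_0\cup P_1$ form a string $\alpha(\sigma,X)$ of $2rB$ bits, which does not depend on $\tau$ or $Y$.
- The messages of $Q_0\cup Q_1$ form a string $\beta(\tau,X)$ of $2rB$ bits, which does not depend on $\sigma$ or $Y$.
- Fix $\sigma,\tau$ and $i\in I$. By (1), $a_i$ and $b_i$ send the same messages when $i\in X\cap Y$ as when $i\notin X\cup Y$.

**Connectivity and $k$-edge connectivity.** Extend vectors in $\{0,1\}^I$ by zeros, and put
$$g(\sigma,Y)=\big(\alpha(\sigma,Y),\beta(\sigma,Y)\big).$$
Since $(8/7)^6>2$, this function takes at most $2^{4rB}<(8/7)^{|I|}$ values. Take $\sigma,\tau,Y,Y'$ from Lemma 5. Then $\alpha(\sigma,Y)=\alpha(\sigma,Y')$ and $\beta(\tau,Y)=\beta(\tau,Y')$. So every vertex sends the same message in
$$G(\sigma,\tau,Y,Y)\quad\text{and}\quad G(\sigma,\tau,Y',Y').$$
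By (2), only the second graph is $k$-edge-connected. The protocol errs on one of them.

**Spanning trees.** Take $\sigma=\mathbf 0$ and $\tau=\mathbf 1$. On subsets of $I$, the map $X\mapsto(|X|,\alpha(\mathbf0,X),\beta(\mathbf1,X))$ takes at most $(|I|+1)2^{4rB}<2^{|I|}$ values. Choose $X\ne X'$ with the same image, and consider
$$G(\mathbf0,\mathbf1,X,X\setminus X')\quad\text{and}\quad G(\mathbf0,\mathbf1,X',X'\setminus X).$$
If $i\notin X\triangle X'$, then $a_i$ and $b_i$ have the same neighborhoods in both graphs. If $i\in X\triangle X'$, their messages agree by (1). So all messages agree.

Since $|X|=|X'|$, both set differences are nonempty, and both graphs are connected. They have no common edge between the sides, so they have no common spanning tree. The protocol errs on one of them.

**Conclusion.** In every case $\delta\ge\frac12\cdot16^{-m}$. Thus $\lambda\le4m+1=O(B^2)$. ∎

## 4. Spanning trees need linear dependence on $\log(1/\delta)$

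To lose only a factor $2^{-O(B)}$ in probability, we use a cut whose edges all meet one vertex. We find two indistinguishable choices $X,X'$ for its neighbors across the cut, and then delete the common neighbors. The next lemma shows that the two messages of this vertex can still agree after the deletion.

Put
$$q=100B,\qquad \ell=4400q^2 .$$

### 4.1 Deleting common neighbors

Fix a set $U$ of size $q+\ell$, a subset $\Gamma\subseteq U$, and functions $\phi,\psi:2^U\to\{0,1\}^B$. Consider the following experiment.

Choose a uniform $q$-subset $R\subseteq U$ and put $L=U\setminus R$. Choose $T\subseteq L$ and $X\subseteq R$ uniformly and independently. The **signature** of a set $Y\subseteq R$ is

$$\big(\,Y\setminus\Gamma,\ \ |Y|,\ \ \psi(Y),\ \ \phi(T\cup(R\setminus Y))\,\big). \tag{3}$$

Let $\mathcal A$ be the family of subsets of $R$ with the same signature as $X$, and choose $X'\in\mathcal A$ uniformly. Call $(X,X')$ **clean** if at least a $16^{-q}$ fraction of the sets $S\subseteq L$ satisfy

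$$\phi(S\cup(X\setminus X'))=\phi(S\cup(X'\setminus X)). \tag{4}$$

**Lemma 6.** The pair $(X,X')$ is clean with probability at least $0.98$.

*Proof.* List $R$ in uniformly random order as $\rho_1,\dots,\rho_q$. For $Y\subseteq R$ and $1\le j\le q+1$, define
$$
\begin{aligned}
U_j(Y)&=U\setminus(X\cup Y\cup\{\rho_1,\dots,\rho_{j-1}\}),\\
\mathcal F_j(Y)&=\{S\subseteq U_j(Y):\phi(S\cup(X\setminus Y))=\phi(S\cup(Y\setminus X))\},\\
p_j(Y)&=|\mathcal F_j(Y)|\,/\,2^{|U_j(Y)|}.
\end{aligned}
$$
Since $U_{q+1}(Y)=L$, the pair is clean exactly when $p_{q+1}(X')\ge16^{-q}$.

*Step 1: the initial density.* Fix $R$ and $X$. Let $\theta(Y)$ be the probability over $T$ that
$$\phi(T\cup(R\setminus Y))=\phi(T\cup(R\setminus X)).$$
This equation says that $T\cup(R\setminus(X\cup Y))\in\mathcal F_1(Y)$. Hence $p_1(Y)\ge2^{-q}\theta(Y)$.

By a union bound, the probability that $\mathcal A$ contains some $Y$ with $\theta(Y)<4^{-q}$ is at most $2^{-q}$. So $p_1(X')\ge8^{-q}$, except with probability $2^{-q}$.

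*Step 2: few elements are costly to delete.* If $p_j(Y)\ge16^{-q}$, let $K_j(Y)$ be the set of elements that lie in more than $3/4$ of the members of $\mathcal F_j(Y)$. Otherwise let $K_j(Y)=\emptyset$.

A bit that equals 1 with probability above $3/4$ has entropy below $9/11$. In the first case, subadditivity of entropy therefore gives
$$|U_j(Y)|-4q\le\log|\mathcal F_j(Y)|\le|U_j(Y)|-\tfrac2{11}|K_j(Y)|.$$
Thus $|K_j(Y)|\le22q$ in both cases.

Suppose that $p_j(Y)\ge16^{-q}$ and $\rho_j\notin K_j(Y)$. If $\rho_j\in X\cup Y$, then $p_{j+1}(Y)=p_j(Y)$. Otherwise the ground set loses one element, and at least a quarter of $\mathcal F_j(Y)$ survives. In either case $p_{j+1}(Y)\ge p_j(Y)/2$.

By induction, $(X,X')$ is clean whenever $p_1(X')\ge8^{-q}$ and $\rho_j\notin K_j(X')$ for all $j\le q$.

*Step 3: the deleted elements are rarely costly.* Fix $j\le q$. The event $\rho_j\in K_j(X')$ requires $\rho_j\notin X\cup X'$. Condition on the event $\rho_j\notin X$ and on the values of
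$$X,\qquad(\rho_i)_{i\ne j},\qquad T^+=T\cup\{\rho_j\}.$$
Under this conditioning, $\rho_j$ is uniform in $T^+$.

Put $R^-=R\setminus\{\rho_j\}$ and $\mathcal A^-=\{Y\in\mathcal A:Y\subseteq R^-\}$. The family $\mathcal A^-$ contains $X$. For $Y\subseteq R^-$ we have
$$T\cup(R\setminus Y)=T^+\cup(R^-\setminus Y).$$
So the conditioning determines $\mathcal A^-$. It also determines $K_j(Y)$ for every $Y\in\mathcal A^-$. Since $|\mathcal A|\ge|\mathcal A^-|$, the conditional probability that $\rho_j\in K_j(X')$ is
$$\mathbb E\sum_{Y\in\mathcal A^-}\frac{\mathbf 1[\rho_j\in K_j(Y)]}{|\mathcal A|}\ \le\ \frac1{|\mathcal A^-|}\sum_{Y\in\mathcal A^-}\frac{|K_j(Y)|}{|T^+|}\ \le\ \frac{22q}{|T|+1}.$$
As $|T|$ is binomial with parameters $\ell$ and $1/2$, we have $\mathbb E[1/(|T|+1)]\le2/\ell$.

Summing over $j$, the total failure probability is at most $2^{-q}+44q^2/\ell\le0.02$. ∎

### 4.2 Proof of Theorem 3

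**The graphs.** Put $m=50rB$. Assign IDs uniformly at random to the following roles:

- centers $u_1,\dots,u_m$;
- sets $R_1,\dots,R_m$ of size $q$, and a set $L$ of size $\ell$;
- a hub $P$ of size $r$, anchors $z_0,z_1$, and padding vertices.

This needs $O(B^3)$ vertices. If $n$ is too small, then $B=\Omega(n^{1/3})$ and we are done.

For every $i$ and every $v\in R_i\cup L$, independently draw a switch $(A^0_{i,v},A^1_{i,v})$ for $(v,u_i,P,\{z_1\})$. Let $\Gamma_i\subseteq R_i\cup L$ be the set of $v$ for which it is good. The switches with $v\in L$ are used only in the analysis. Let $\omega$ denote the roles and the switches.

Let $\mathbf X=(X_1,\dots,X_m)$ with $X_i\subseteq R_i$, and let $J\in[m]$, $D\subseteq R_J$ and $S\subseteq L$. In the graph $G(\mathbf X,J,D,S)$, side 0 is $L\cup\{z_0,u_J\}$ and side 1 is everything else. The edges are as follows.

1. The anchor $z_s$ is adjacent to all other vertices of side $s$.
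2. Each $v\in R_i$ is adjacent to $A^1_{i,v}$ if $v\in X_i$, and to $A^0_{i,v}$ otherwise.
3. For $i\ne J$, the center $u_i$ is adjacent to $X_i$. The center $u_J$ is adjacent to $D\cup S$.

The edges between the sides are exactly those from $u_J$ to $D$.

Choose $\mathbf X,J,D,S$ uniformly. As in Section 3, the distribution of the graph does not depend on the protocol, so we may take the protocol to be deterministic. Let $\varepsilon(\omega,\mathbf X,J)$ be its error probability over $D$ and $S$. Then $\mathbb E\,\varepsilon\le\delta$.

**A coupling.** Draw an independent uniform $T\subseteq L$. Define signatures of subsets of $R_i$ by (3), using $\Gamma_i$ and
$$\phi_i(N)=f_{u_i}(N\cup\{z_0\}),\qquad\psi_i(N)=f_{u_i}(N\cup\{z_1\}).$$
Let $\Sigma$ consist of $\omega$, $T$ and the signatures of $X_1,\dots,X_m$. Let $M$ be the $rB$ bits sent by the hub; they depend only on $(\omega,\mathbf X)$. Let $\mathbf X'$ be a conditionally independent copy of $\mathbf X$ given $(\Sigma,M)$. The index $J$ is independent of all these variables.

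Given $\Sigma$, the $X_i$ are independent and uniform on their signature classes. By data processing,
$$\sum_i I(X_i;X_i'\mid\Sigma)\le\sum_i I(X_i;M\mid\Sigma)\le rB .$$
Consider the *ideal experiment* in which, given $\Sigma$ and $J$, the sets $X_J$ and $X'_J$ are drawn independently from their signature class. By Pinsker's inequality, the law of $(\Sigma,J,X_J,X'_J)$ is within total variation distance $\sqrt{rB/(2m)}=0.1$ of its ideal law.

In the ideal experiment, condition on $J$, $u_J$, $z_0$, $z_1$, $P$, the set $U=R_J\cup L$ and $\Gamma_J$. The law of $\Gamma_J$ does not depend on how $U$ is split, so $R_J$ is still a uniform $q$-subset of $U$. By Lemma 6, $(X_J,X_J')$ is clean with probability at least $0.98$.

By Lemma 4 and Markov's inequality, $|R_J\setminus\Gamma_J|\le q/2$ with probability at least $0.98$. When this holds, the number of signatures is at most $2^{q/2}(q+1)4^B\le2^q/100$. Given $\omega,T,J$, the ideal probability that $X_J=X'_J$ equals the number of signatures divided by $2^q$, so it is then at most $0.01$.

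Hence, in the actual coupling, with probability at least $0.85$,

$$(X_J,X'_J)\text{ is clean and }X_J\ne X'_J. \tag{5}$$

**Two indistinguishable graphs.** Assume (5), and put $D=X_J\setminus X'_J$ and $D'=X'_J\setminus X_J$. These sets are disjoint, and they are nonempty because $|X_J|=|X'_J|$. Let $S\subseteq L$ satisfy $\phi_J(S\cup D)=\phi_J(S\cup D')$. All messages agree in $G(\mathbf X,J,D,S)$ and $G(\mathbf X',J,D',S)$:

- The hub sends $M$ in both graphs.
- The message of $u_J$ agrees by the choice of $S$.
- For $i\ne J$, the message of $u_i$ is part of the signature.
- A vertex $v\in X_i\triangle X'_i$ lies in $\Gamma_i$, by the first entry of the signature. Its two neighborhoods are $\{z_1\}\cup A^0_{i,v}$ and $\{z_1,u_i\}\cup A^1_{i,v}$, so its message agrees by (1).
- Every other vertex has the same neighborhood in both graphs.

Both graphs are connected, and they share no edge between the sides. So the protocol errs on one of them.

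This holds for at least a $16^{-q}$ fraction of the sets $S$, and each value of $D$ has probability $2^{-q}$. Thus (5) implies
$$\varepsilon(\omega,\mathbf X,J)+\varepsilon(\omega,\mathbf X',J)\ge32^{-q}.$$
The two terms have the same distribution, so $2\delta\ge0.85\cdot32^{-q}$. Therefore $\lambda\le5q+2=O(B)$. ∎

## 5. The upper bound

Let $n\ge2$ and $h=\lceil\log n\rceil$. For a vertex set $S$, let $\partial S$ be the set of edges of the input graph $G$ that leave $S$. Call $S$ **closed** if $\partial S=\emptyset$, and **open** otherwise.

We use two published results.

**Fact A** (null space property; [FR13, Chapters 4 and 9]). For every integer $t\ge1$ there is a matrix $\Phi$ with $n$ columns, $O(t\log n)$ rows and entries in $\{0,\pm1\}$ with the following property. Every nonzero real vector $z$ with $\Phi z=0$ satisfies $\sum_{v\in C}|z_v|<\frac12\|z\|_1$ for all sets $C$ with $|C|\le t$.

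A random sign matrix has this property with positive probability. For $t\ge n$ one can use the identity.

**Fact B** (Finner [Fin92]). Let $E_1,\dots,E_j$ be events determined by independent random variables, where each variable affects at most two of the events. Then $\Pr[\bigcap_iE_i]\le\prod_i\Pr[E_i]^{1/2}$.

### 5.1 Weights that turn matchings into rank

Fix a prime $p$ with $256n^4<p\le512n^4$. A **pattern** is a nonempty set $F$ of ordered vertex pairs in which no vertex occurs both as a first and as a second coordinate.

Given weights $w_{uv}=w_{vu}\in\mathbb F_p\setminus\{0\}$, let $A_F$ be the matrix whose rows and columns are indexed by the first and second coordinates occurring in $F$. Its $(u,v)$ entry is $w_{uv}$ if $(u,v)\in F$, and 0 otherwise.

**Lemma 7.** There is one choice of weights such that, for every $\nu$, every pattern $F$ containing a matching of size $\nu$ has $\operatorname{rank}A_F\ge\nu/4$.

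*Proof.* Choose the weights independently and uniformly. Call a pattern $F$ with $e$ pairs *compressible* if $A_F$ has a row basis and a column basis that each contain at most $e/4$ nonzero entries.

If $R$ and $C$ index a row basis and a column basis of a matrix $A$, then $A=A_{*,C}\,A_{R,C}^{-1}\,A_{R,*}$. So these rows and columns determine $A$. For a fixed $F$ there are at most $4^e$ choices of $(R,C)$. Hence at most $4^e(p-1)^{e/2}$ of the $(p-1)^e$ weightings of $F$ make it compressible.

There are at most $n^{2e}$ patterns with $e$ pairs, and
$$\sum_{e\ge1}\Big(\frac{4n^2}{\sqrt{p-1}}\Big)^e\le\sum_{e\ge1}4^{-e}<1 .$$
So we can fix weights for which no pattern is compressible.

Now let $F$ contain a matching of size $\nu\ge1$. The matching gives a $\nu\times\nu$ submatrix of $A_F$ with nonzero diagonal. Among its nonempty principal submatrices, choose one, $A$, that minimizes the ratio $\theta$ of rank to order. Let $t$ be its order. Then $\operatorname{rank}A_F\ge\theta\nu$, and any $j$ rows of $A$ have rank at least $\theta j$.

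Sort the rows of $A$ by their numbers of nonzero entries, $d_1\le\dots\le d_t$. Let $r_j$ be the rank of the first $j$ rows, so $r_j\ge\theta j$ and $r_t=\theta t$. The number of nonzero entries in the greedy row basis is
$$\sum_jd_j(r_j-r_{j-1})=d_tr_t-\sum_{j<t}(d_{j+1}-d_j)r_j\le\theta\sum_jd_j .$$
The same argument applies to columns. Since the pattern of $A$ is not compressible, $\theta>1/4$. ∎

### 5.2 Testing whether a set is closed

**Lemma 8.** For every $\Lambda\ge1$ there is a sketch with $O(h\sqrt\Lambda+h^2)$ bits per vertex from which the referee can test any vertex set. Closed sets always pass. Each fixed open set passes with probability at most $2^{-\Lambda}$.

*Proof.* Put $s=\lceil\sqrt\Lambda/h\rceil$ and $d=2sh$. Take the weights of Lemma 7. Take $\Phi$ from Fact A with $t=8s$, and denote its columns by $\Phi_v$.

The public randomness gives independent uniform vectors $x_v,y_v\in\mathbb F_p^d$ for all $v$. Let $\mathsf X,\mathsf Y$ be the $n\times d$ matrices with rows $x_v^{\top}$ and $y_v^{\top}$. Vertex $u$ sends
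$$\sum_{v\in N(u)}(\Phi_u-\Phi_v),\qquad\sum_{v\in N(u)}w_{uv}x_v,\qquad\sum_{v\in N(u)}w_{uv}y_v ,$$
where the first sum is over the integers. This takes $O(sh^2)$ bits.

To test $S$, the referee computes
$$\sum_{u\in S}\sum_{v\in N(u)}(\Phi_u-\Phi_v)\qquad\text{and}\qquad\sum_{u\in S}\sum_{v\in N(u)}w_{uv}\big(x_uy_v^{\top}-x_vy_u^{\top}\big).$$
The set passes if both sums are zero. Edges inside $S$ cancel in both sums, so closed sets pass. Now suppose that $S$ is open.

*Case 1: $\partial S$ has no matching of size $4s$.* Then $\partial S$ has a vertex cover $C$ with $|C|\le8s$. The first sum equals $\Phi z$, where $z_v$ is the degree of $v$ in $\partial S$, taken with a plus sign on $S$ and a minus sign outside $S$. We have $z\neq0$ and
$$\sum_{v\in C}|z_v|\ge|\partial S|=\tfrac12\|z\|_1 .$$
By Fact A, $\Phi z\ne0$. So $S$ never passes.

*Case 2: $\partial S$ has a matching of size $4s$.* Let $A$ be the weighted adjacency matrix between $S$ and its complement. The second sum equals $\mathsf X^{\top}K\mathsf Y$, where
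$$K=\begin{pmatrix}0&A\\-A^{\top}&0\end{pmatrix}.$$
By Lemma 7, $\operatorname{rank}K\ge2s$. So the $d$ columns of $K\mathsf Y$ are independent uniform vectors in a space of dimension at least $2s$.

If $\operatorname{rank}(K\mathsf Y)<s$, then at least $d-s\ge d/2$ columns lie in the span of the preceding columns, and that span has dimension less than $s$. For a given column this has conditional probability at most $p^{-s}$. Hence
$$\Pr[\operatorname{rank}(K\mathsf Y)<s]\le2^dp^{-sd/2}.$$
If the rank is at least $s$, then $\mathsf X^{\top}K\mathsf Y=0$ with probability at most $p^{-sd}$ over $\mathsf X$. Since $p>2^{4h+4}$, the set passes with probability at most
$$2^{d+1}p^{-sd/2}\le2^{-2hsd}=2^{-4s^2h^2}\le2^{-\Lambda}.\qquad∎$$

### 5.3 A short list of candidates

The next sketch is essentially that of [AGM12]. We show that it is very unlikely to make many mistakes.

**Lemma 9.** For every integer $t\ge1$, messages of $O(h^3)$ bits let the referee construct a family $\mathcal S$ of at most $n^{5t}$ nonempty vertex sets. With probability at least $1-2\cdot2^{-ht}$, this family contains every component of $G$.

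*Proof.* A *cell* consists of a round in $[6h]$, a repetition in $[50]$ and a level $i\in[2h]$. Put $b=h+\lceil\log(600nh^2)\rceil$.

Independently in each cell, every vertex pair is *sampled* with probability $2^{-i}$. The pair also receives a *label*, consisting of its $2h$-bit name followed by $b$ independent random bits. For each cell, every vertex sends the XOR of the labels of its sampled incident edges. This takes $O(h^3)$ bits.

The referee maintains a graph $H$ on $[n]$, initially without edges. In each round, for every component $S$ of $H$ and every cell of that round, it makes one *check*. It computes the XOR of the cell's messages over $S$, which is the XOR of the labels of the sampled edges of $\partial S$. If the result is the label of some pair in that cell, the check accepts that pair. At the end of the round, all accepted pairs are added to $H$.

*Few non-edges are accepted.* Identify a check by its cell and the least vertex of $S$. There are at most $600nh^2$ identifiers.

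Condition on the earlier rounds, and on the sampling and labels of the true edges in the current round. This fixes the results of the current checks, and hence the one pair that each could accept. The random bits of distinct non-edges remain independent and uniform. So the probability that $t$ specified checks occur and accept $t$ distinct non-edges is at most $2^{-bt}$.

Thus $H$ ends with at most $t$ non-edges, except with probability $(600nh^2\,2^{-b})^t\le2^{-ht}$.

*Few open components remain.* Say that an open component $S$ of $H$ *succeeds* in a round if some cell of the round samples exactly one edge of $\partial S$. It is then merged with another open component.

Some level $i$ has $\mu=|\partial S|\,2^{-i}\in(1/4,1/2]$. Each cell of this level samples exactly one edge of $\partial S$ with probability at least $\mu(1-\mu)\ge3/16$. So $S$ fails with probability at most $(13/16)^{50}<2^{-12}$.

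Suppose a round starts with $a\ge1$ open components. Call it *bad* if at least half of them fail. Each edge leaves at most two components. By Fact B and a union bound, the round is bad with conditional probability at most
$$2^a\,(2^{-12})^{a/4}=2^{-2a}.$$

The number of open components never increases, because a union of closed sets is closed. In a round that is not bad, it falls to at most $3a/4$.

Suppose more than $t$ open components remain at the end. Then every round started with $a\ge t+1$. Since $(3/4)^{3h}n<1$, at least $3h$ rounds were bad. This has probability at most
$$2^{6h}\,2^{-2(t+1)\cdot3h}\le2^{-ht}.$$

*The list.* For every set $E'$ of at most $t$ pairs, put into $\mathcal S$ all nonempty unions of at most $3t$ components of $H-E'$. Then $|\mathcal S|\le n^{2t}\cdot n^{3t}$.

Suppose that $H$ has at most $t$ non-edges and at most $t$ open components. Let $E'$ be its set of non-edges, so that $H-E'\subseteq G$. A component of $H-E'$ that contains no endpoint of $E'$ is also a component of $H$. So $H-E'$ has at most $3t$ open components.

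Every component of $G$ is either one closed component of $H-E'$ or a union of open ones. Hence it belongs to $\mathcal S$. ∎

### 5.4 Proof of Theorem 2

Put $t=\lceil(\lambda+2)/h\rceil$ and $\Lambda=6ht=O(\lambda+h)$. Run the sketches of Lemmas 8 and 9 with independent randomness. The message length is $O(h\sqrt\lambda+h^3)$.

The referee tests every set in $\mathcal S$ and outputs the inclusion-minimal sets among those that pass.

Suppose that $\mathcal S$ contains every component and that no open member of $\mathcal S$ passes. Then all components pass, and every passing set is a nonempty union of components. So the output is exactly the set of components.

Since $\mathcal S$ is independent of the randomness of the test, the error probability is at most
$$2\cdot2^{-ht}+n^{5t}\,2^{-6ht}\le3\cdot2^{-ht}\le\delta .\qquad∎$$

The matrix $\Phi$ and the weights $w$ are fixed parts of the protocol. We have shown that they exist, which is all the model requires, but we do not construct them efficiently.

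## References

- **[AGM12]** K. J. Ahn, S. Guha and A. McGregor. Analyzing graph structure via linear measurements. SODA 2012.
- **[Fin92]** H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Annals of Probability* 20, 1992.
- **[FR13]** S. Foucart and H. Rauhut. *A Mathematical Introduction to Compressive Sensing*. Birkhäuser, 2013.
- **[GRW18]** A. Golovnev, O. Regev and O. Weinstein. The minrank of random graphs. *IEEE Transactions on Information Theory* 64, 2018.
- **[HL26]** J. Holm and D. R. Lolck. Deterministic distributed graph connectivity sketching: Beating the naive sketch. arXiv:2611.32155, 2026.
- **[NY19]** J. Nelson and H. Yu. Optimal lower bounds for distributed and streaming spanning forest computation. SODA 2019. arXiv:1807.05135.
- **[PT26]** M. Parter and E. Tzalik. Deterministic fault-tolerant connectivity oracles with subquadratic space. arXiv:2611.06857, 2026.
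- **[RT26a]** P. Robinson and M. M. Tan. Polynomial lower bounds for distributed graph sketching with tiny error: Connectivity and spanning tree construction. arXiv:2609.05795, 2026.
- **[RT26b]** P. Robinson and M. M. Tan. Deterministic lower bounds for $k$-edge connectivity in the distributed sketching model. PODS 2026. arXiv:2507.11257.
- **[Yu21]** H. Yu. Tight distributed sketching lower bound for connectivity. SODA 2021. arXiv:2007.12323.
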